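\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\Trot}{\mathcal T_{\mathrm{rot}}}
\newcommand{\Tperm}{\mathcal T_{\mathrm{perm}}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title[Walks on the circle with one moving edge]{Time inhomogeneous random walks on the circle with one moving edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simple random walk on a circle of odd length $N$ is perturbed by giving one edge the weight $1+\epsilon$. If this kernel is transported by the powers of any permutation, we show that the chain merges in $O(N^2)$ steps, as Saloff-Coste and Z\'u\~niga expected. If the edge is instead moved freely, the worst merging time is $\exp(\Theta(\sqrt N))$. The slowdown sets in when $\epsilon$ is of order $1/\log N$.
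\end{abstract}

\maketitle

\section{Introduction}

In \cite{SZw,SZs}, Saloff-Coste and Z\'u\~niga asked how well the mixing time of a finite Markov chain withstands perturbations that vary in time. Given Markov kernels $(K_i)_1^\infty$ on a finite set $V$, write $K_{m,n}=K_{m+1}\cdots K_n$. The total variation and relative-sup merging times are
\begin{align*}
T_1(\eta)&=\min\Bigl\{n:\max_{x,y}\|K_{0,n}(x,\cdot)-K_{0,n}(y,\cdot)\|_{\mathrm{TV}}\le\eta\Bigr\},\\
T_\infty(\eta)&=\min\Bigl\{n:\max_{x,y,z}\Bigl|\frac{K_{0,n}(x,z)}{K_{0,n}(y,z)}-1\Bigr|<\eta\Bigr\}.
\end{align*}
They satisfy $T_1(\eta)\le T_\infty(\eta)$.

Good bounds are known when the kernels have a common invariant measure (see \cite{SaZa}), and when they have invariant measures that increase with time \cite{Mo}. Without such structure, a walk among bounded time dependent conductances can be ballistic \cite{ABGK,HK}. Using this effect, Huang \cite[Proposition 1.1]{Hu} found small perturbations of the walk on a path of length $N$ whose merging time is exponential in $N$. His example perturbs order $N$ sites at each step.

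This paper concerns the opposite extreme, where a single edge is perturbed. Let $V=\Z/N\Z$ with $N\ge5$ odd, and let $Q$ be simple random walk on this circle. Let $K$ be the walk in which the \emph{heavy edge} $\{0,1\}$ has weight $1+\epsilon$ and all other edges have weight $1$. Thus $K$ differs from $Q$ only in the entries
\begin{equation}\label{K}
K(0,1)=K(1,0)=\frac{1+\delta}2,\qquad K(0,-1)=K(1,2)=\frac{1-\delta}2,\qquad \delta=\frac{\epsilon}{2+\epsilon}.
\end{equation}
For a permutation $g$ of $V$, set $K^{(g)}(x,y)=K(gx,gy)$. The chains with wave-like behavior of \cite{SZw} are driven by $K_i=K^{(g^{i-1})}$. Their \emph{wave} is the invariant probability measure $\widetilde\pi$ of the kernel $\widetilde K(x,y)=K(x,g^{-1}y)$. Our starting point is the following conditional result.

\begin{theo}[{\cite[Theorem 5.1]{SZw}}]\label{th-SZ}
Fix $\epsilon>0$ and a permutation $g$, and let $K_i=K^{(g^{i-1})}$. If $\max\widetilde\pi\le\gamma\min\widetilde\pi$, then
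\[
T_\infty(\eta)\le C(\epsilon,\gamma)N^2(1+\log_+1/\eta)\qquad\text{for all }\eta>0.
\]
\end{theo}

The hypothesis is verified in \cite{SZw} for the rotations by $\pm1$ and $\pm2$, and for all $g$ when $K$ is replaced by its lazy version. Remark 5.2 there suggests that it always holds. Section \ref{s-stab} confirms this, with the optimal constant $\gamma=(1+\epsilon)^2$.

One would then like to drop the periodic structure as well, and most of the paper is devoted to that question. Let $\Trot$ be the supremum of $T_1(1/2)$ over all sequences $K_i=K^{(g_i)}$ in which the $g_i$ are rotations. In other words, the circle is fixed and the heavy edge is placed anywhere at each step, according to a deterministic plan that cannot react to the position of the walk. Define $\Tperm$ in the same way with arbitrary permutations $g_i$. We prove that, for all $\epsilon\in(0,1]$,
\begin{gather}
cN^2\exp\bigl(e^{-C/\epsilon}\sqrt N\bigr)\le\Trot\le CN^2\exp\bigl(Ce^{-c/\epsilon}\sqrt N\bigr),\label{rot}\\
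cN^2\exp\bigl(c\epsilon\sqrt N\bigr)\le\Tperm\le CN^2\exp\bigl(C\epsilon\sqrt N\bigr).\label{perm}
\end{gather}
Here and below, $c$ and $C$ are positive absolute constants that may change from line to line. For fixed $\epsilon$, one moving edge can therefore delay merging until time $\exp(\Theta(\sqrt N))$, and no longer. With $k$ perturbed edges the answer is $\exp(\Theta(\sqrt{kN}))$, which for $k$ of order $N$ is the exponential order found by Huang.

Section \ref{s-line} contains the multiscale construction behind the lower bound in \eqref{rot}. Section \ref{s-ent} gives an upper bound technique that needs no stability assumption. These are applied in Sections \ref{s-circ} and \ref{s-perm}.

\section{Stability}\label{s-stab}

In the first two statements of this section, $V$ is any finite set and $Q$ is any symmetric Markov kernel such that $Q^2$ is irreducible.

\begin{lem}\label{l-pos}
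Consider Markov kernels whose supports are obtained from that of $Q$ by permuting rows and columns. Any product of $|V|-1$ such kernels is positive.
\end{lem}

\begin{proof}
For $\emptyset\ne B\ne V$, let $\Gamma B$ be the set of points that $Q$ reaches from $B$ in one step. Then $|B|=\sum_{x\in B,y\in\Gamma B}Q(x,y)\le|\Gamma B|$. Equality would force $\Gamma\Gamma B\subset B$, contradicting the irreducibility of $Q^2$. Hence each factor increases the number of reachable points until all of $V$ is reached.
\end{proof}

The next proposition applies a classical perturbation argument to $\widetilde K$. See O'Cinneide \cite{OC}, and also \cite{TVW}, for entrywise bounds of this kind.

\begin{pro}\label{p-tree}
Let $K$ be a Markov kernel that agrees with $Q$ on the rows outside a set $A$. For $x\in A$, assume that $a_xQ(x,\cdot)\le K(x,\cdot)\le b_xQ(x,\cdot)$ with $0<a_x\le1\le b_x$. Then, for every permutation $g$, the kernel $\widetilde K$ is irreducible and aperiodic, and
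\[
\frac{\max\widetilde\pi}{\min\widetilde\pi}\le\prod_{x\in A}\frac{b_x}{a_x}.
\]
\end{pro}

\begin{proof}
By Lemma \ref{l-pos}, both $\widetilde K$ and $\widetilde Q(x,y)=Q(x,g^{-1}y)$ have a positive power. The Markov chain tree theorem \cite[Chapter 6, Lemma 3.1]{FW} says that the invariant measure of an irreducible kernel $M$ is proportional to
\[
w_M(r)=\sum_\tau\prod_{(x,y)\in\tau}M(x,y),
\]
where $\tau$ runs over the spanning trees directed toward $r$. Since $\widetilde Q$ is doubly stochastic, $w_{\widetilde Q}$ is a constant $w>0$. A tree uses at most one entry of each row, so $w\prod_Aa_x\le w_{\widetilde K}(r)\le w\prod_Ab_x$ for all $r$.
\end{proof}

We now return to the circle.

\begin{theo}\label{th-wave}
Fix $\epsilon>0$ and let $K$ be as in \eqref{K}. For every permutation $g$, we have $\max\widetilde\pi\le(1+\epsilon)^2\min\widetilde\pi$, and the sequence $K_i=K^{(g^{i-1})}$ satisfies
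\[
T_\infty(\eta)\le C(\epsilon)N^2(1+\log_+1/\eta).
\]
For every odd $N\ge5$, the ratio $(1+\epsilon)^2$ is attained by some $g$.
\end{theo}

\begin{proof}
Apply Proposition \ref{p-tree} with $A=\{0,1\}$, $a_x=1-\delta$ and $b_x=1+\delta$. Since $b_x/a_x=1+\epsilon$, this gives the first bound, and Theorem \ref{th-SZ} gives the second.

For the last assertion, put $\rho=1+\epsilon$. Define a measure $v$ by the first row below, with $v=1$ at all other points. A direct computation gives the second row, with $vK=1$ at all other points.
\[
\begin{array}{c|ccccc}
x&-3&-2&-1&0&1\\ \hline
v(x)&1&\rho^{-1}&\rho&(1+\rho^{-1})/2&(1+\rho)/2\\
vK(x)&(1+\rho^{-1})/2&(1+\rho)/2&\rho^{-1}&\rho&1
\end{array}
\]
Let $g$ be the cycle $0\mapsto-1\mapsto-2\mapsto1\mapsto-3\mapsto0$. Then $vK(x)=v(gx)$ for all $x$, that is, $v\widetilde K=v$. Finally, $\max v/\min v=\rho^2$.
\end{proof}

\section{Waves on the line}\label{s-line}

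Fix $\delta\in(0,1)$. Let $P$ be the walk on $\Z$ whose steps $-1,0,1$ have probabilities $1/4,1/2,1/4$. For $B\subset\Z$, let $P_B$ be the same walk with a push to the right at the sites of $B$:
\[
P_Bf(x)=Pf(x)+\frac\delta4\mathbf 1_B(x)\bigl(f(x+1)-f(x-1)\bigr).
\]
Let $(Z_t)$ be the chain driven by $P_{B_1},P_{B_2},\dots$. Since $P_B(x,x+1)+P_B(x+1,x)\le1$, each $P_B$ preserves nondecreasing functions. For such a function $f$, $P_Bf$ increases with $B$. Hence $Z_t$ is stochastically increasing in $Z_0$ and in the sets $B_i$, a fact we call \emph{monotonicity}. For $\lambda\ge0$ we also have
\begin{equation}\label{mgf}
\EE\bigl[e^{-\lambda(Z_{t+1}-Z_t)}\mid Z_t\bigr]\le\cosh^2(\lambda/2)\le e^{\lambda^2/4}.
\end{equation}
The maximal inequality for supermartingales, with $\lambda=2D/T$, then gives
\begin{equation}\label{drop}
\PP\Bigl(\min_{t\le T}Z_t\le Z_0-D\Bigr)\le e^{-D^2/T}\qquad(D>0).
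\end{equation}

A \emph{schedule} of duration $T$ is a sequence $(B_t)_1^T$ with $|B_t|\le1$ for all $t$. For positive integers $L$ and $T$, let $q(L,T)$ be the minimum of $\PP_0(Z_T<L)$ over all schedules. We will show that one moving site can carry the walk far beyond the diffusive scale. The construction is based on the following notion, in which $\nabla f(y)=f(y+1)-f(y)$.

\begin{defin}
A \emph{pump} of duration $T$ is a finite convex combination $G$ of products $P_{B_1}\cdots P_{B_T}$ associated with schedules. Set
\[
J(x,y)=\sum_{z>y}(G-P^T)(x,z),\qquad d(x)=\sum_yJ(x,y),\qquad j(y)=\sum_xJ(x,y).
\]
The \emph{flux} of $G$ is $\Phi=\sum_xd(x)=\sum_yj(y)$. The pump has \emph{width at most $\ell$} if both $\sum_x|x|d(x)$ and $\sum_y|y|j(y)$ are at most $\ell\Phi$.
\end{defin}

The function $J$ has finite support, and it is nonnegative by monotonicity. Summation by parts gives $(G-P^T)f=J\nabla f$. In particular, if $\iota(x)=x$, then $G\iota=\iota+d$, so $d(x)$ is the mean displacement from $x$. Translates and products of pumps are pumps.

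A pump leaves an excess of mass on its right, so a second pump placed there has more mass to push. This second order effect is akin to the stochastic Stokes drift of Jansons and Lythe \cite{JL}. The next lemma shows that the gain can be collected again at every scale.

\begin{lem}\label{l-amp}
There are absolute constants $b\in\mathbb N$ and $c_*,\sigma_*\in(0,1)$ with the following property. Let $\ell\in\mathbb N$. Let $G$ be a pump of duration $T\le\ell^2/100$, width at most $\ell$ and flux $\Phi=\sigma\ell^2$, where $0<\sigma\le\sigma_*$. Then there is a pump of duration $b^2T$, width at most $b\ell$ and flux at least $b^2\Phi(1+c_*\sigma)$.
\end{lem}

\begin{proof}
Let $p_t(x)=P^t(0,x)=4^{-t}\binom{2t}{t+x}$. We use the standard bounds
\[
\|\nabla p_t\|_\infty\le Ct^{-1},\qquad\|\nabla^2p_t\|_\infty\le Ct^{-3/2},\qquad\sum_x|x|p_t(x)\le\sqrt t.
\]
The identity $\nabla p_t(-x)=p_t(x-1)(2x-1)/(t+x)$ and Stirling's formula also give, for $s\in\mathbb N$,
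\begin{equation}\label{slope}
|\nabla p_t(0)|\le Cs^{-3},\qquad\nabla p_t(-s)\ge cs^{-2}\qquad\text{if }2s^2\le t\le3s^2.
\end{equation}

Let $a$ be a large integer, to be chosen later. The constants $c,C$ in this proof do not depend on $a$. Put $b=10a$, $m=b^2$ and $s=a\ell$, so that
\[
mT\le s^2,\qquad\Phi/s^2=100\sigma/m.
\]
Let $s_n=0$ for $1\le n\le m/2$ and $s_n=s$ for $m/2<n\le m$. Define
\[
w_n=p_{s^2}(\cdot-s_n),\qquad G_n(x,y)=\sum_zw_n(z)G(x-z,y-z),\qquad G_{i,n}=G_{i+1}\cdots G_n.
\]
The new pump is $G'=G_{0,m}$. We write $J_n,d_n,j_n$ and $J',d',j',\Phi'$ for the quantities attached to $G_n$ and $G'$. Then $d_n=w_n*d$ and $j_n=w_n*j$, so
\begin{equation}\label{smooth}
\|\nabla d_n\|_\infty+\|\nabla j_n\|_\infty\le C\Phi/s^2\le C\sigma/m.
\end{equation}
Telescoping in the two possible orders gives
\begin{equation}\label{tel}
G_{0,n}-P^{nT}=\sum_{i=1}^nG_{0,i-1}J_i\nabla P^{(n-i)T}=\sum_{i=1}^nP^{(i-1)T}J_i\nabla G_{i,n}.
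\end{equation}

\emph{Step 1: two uniform bounds.} Set $u_n(y)=\sum_xG_{0,n}(x,y)$ and $h_n=\nabla G_{n,m}\iota$. The column sums of $G_n$ are $1-\nabla j_n(y-1)$, which are within $C\sigma/m$ of $1$. Next, suppose that $0\le\nabla f\le M$. Then $f$ and $M\iota-f$ are nondecreasing, and so are their images under $G_n$. Thus $0\le\nabla G_nf\le M(1+\nabla d_n)\le M(1+C\sigma/m)$. Iterating these two observations at most $m$ times shows that, if $\sigma_*$ is small enough,
\begin{equation}\label{uh}
\|u_n-1\|_\infty\le C\sigma\le1,\qquad0\le h_n\le2.
\end{equation}

\emph{Step 2: the flux.} We have $d'=G'\iota-\iota=\sum_nG_{0,n-1}d_n$. Summing over $\Z$ and using the first identity in \eqref{tel}, we obtain
\[
\Phi'=m\Phi+\sum_{1\le i<n\le m}I_{i,n},\qquad I_{i,n}=\sum_{x,y}u_{i-1}(x)J_i(x,y)\,\nabla P^{(n-1-i)T}d_n(y).
\]
By \eqref{smooth} and \eqref{uh}, replacing $u_{i-1}$ by $1$ changes $I_{i,n}$ by at most $C\sigma\Phi^2/s^2$. The resulting expression equals
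\[
\sum_{x,y}d(x)j(y)\,\nabla p_t(y-x+s_i-s_n),\qquad t=2s^2+(n-1-i)T\in[2s^2,3s^2].
\]
Since $G$ has width at most $\ell$, this differs from $\Phi^2\nabla p_t(s_i-s_n)$ by at most $C\ell\Phi^2/s^3=C\Phi^2/(as^2)$. For $m^2/4$ of the pairs we have $s_i-s_n=-s$, and for the others $s_i=s_n$. Hence \eqref{slope} yields
\[
\Phi'\ge m\Phi+\frac{m^2\Phi^2}{s^2}\Bigl(\frac c4-C\sigma-\frac Ca\Bigr).
\]
Now fix $a$ large and $\sigma_*$ small. As $m\Phi/s^2=100\sigma$, we get $\Phi'\ge m\Phi(1+c_*\sigma)$.

\emph{Step 3: the width.} Since $\nabla$ commutes with $P$, the first identity in \eqref{tel} gives $J'=\sum_nG_{0,n-1}J_nP^{(m-n)T}$. The second, applied to $\iota$, gives $d'=\sum_nP^{(n-1)T}J_nh_n$. By \eqref{uh},
\[
j'\le2\sum_nj*w_n*p_{(m-n)T},\qquad d'\le2\sum_nd*w_n*p_{(n-1)T}.
\]
Each convolution has first absolute moment at most $(\ell+3s)\Phi\le4s\Phi$. The first absolute moments of $j'$ and $d'$ are therefore at most $8sm\Phi\le b\ell\Phi'$.
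\end{proof}

\begin{lem}\label{l-base}
There is a multiple $L_0$ of $80$, with $L_0\le e^{C/\delta}$, such that $q(L_0,L_0^2/80)\le2^{-9}e^{-1}$.
\end{lem}

\begin{proof}
Fix an absolute integer $\ell_0\ge10$ with $\sigma_*\ell_0^2\ge10^7$. The pump $P_{\{0\}}$ has duration $1$, flux $\delta/2$ and width at most $\ell_0$. Apply Lemma \ref{l-amp} repeatedly. After $i$ applications the duration is $b^{2i}$, the width is at most $\ell_i=b^i\ell_0$, and we write the flux as $\sigma_i\ell_i^2$. As long as $\sigma_i\le\sigma_*$,
\[
\frac1{\sigma_{i+1}}\le\frac1{\sigma_i(1+c_*\sigma_i)}\le\frac1{\sigma_i}-\frac{c_*}2.
\]
Thus $\sigma_i>\sigma_*$ for some $i\le C/\delta$. We have obtained a pump $G$ of duration $T$, width at most $\ell$ and flux $\Phi\ge10^7T$, where $T,\ell\le e^{C/\delta}$.

Put $L=L_0=80\ell T$ and $m=80\ell^2T$, so that $mT=L^2/80$. Starting from $0$, apply $m$ independent translates of $G$, each by a uniform element of $\{-4L,\dots,4L\}$. This is a random schedule of duration $mT$. The width bound gives $\sum_{|y|\le2L}d(y)\ge\Phi/2$. So from any $x$ with $|x|\le2L$, one random translate produces a mean displacement of at least $\Phi/(2(8L+1))\ge\Phi/(18L)$.

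Let $\tau$ be the first $n$ such that $|Z_{nT}|\ge2L$. Since $Z_{(\tau\wedge m)T}\le2L+T\le3L$, optional stopping gives $\EE[\tau\wedge m]\le54L^2/\Phi$. Hence $\PP(\tau>m)\le4320\,T/\Phi$. If $\tau\le m$ and $Z_{mT}<L$, then either the walk reaches $-2L$, or it falls by $L$ after time $\tau T$. Applying \eqref{drop} conditionally on the schedule, we get
\[
\PP(Z_{mT}<L)\le4320\cdot10^{-7}+2e^{-80}\le2^{-9}e^{-1}.
\]
Some realization of the schedule does at least as well.
\end{proof}

Schedules can be placed end to end, and they can be repeated in place.

\begin{lem}\label{l-rec}
For all positive integers $L,T,D,m$,
\[
q(mL,mT)\le m\,q(L,T),\qquad q(L,mT)\le q(L+2D,T)^m+2e^{-D^2/(mT)}.
\]
\end{lem}

\begin{proof}
For the first bound, run in succession the translates by $0,L,\dots,(m-1)L$ of an optimal schedule, and use monotonicity.

For the second, translate an optimal schedule for $(L+2D,T)$ by $-D$ and run it $m$ times. From any point $x\ge-D$, one run ends below $L+D$ with probability at most $q(L+2D,T)$. Hence all of $Z_T,\dots,Z_{mT}$ lie in $[-D,L+D)$ with probability at most $q(L+2D,T)^m$. Outside this event, $Z_{mT}<L$ requires that the walk goes below $-D$, or that it falls by $D$ after first reaching $L+D$. Both probabilities are bounded by \eqref{drop}.
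\end{proof}

\begin{theo}\label{th-line}
Let $L\ge L_0$ be an integer and set $h=\frac16\sqrt{L/L_0}$. There is an integer $T\le L^2/h$ such that $q(L,T)\le3e^{-h}$.
\end{theo}

\begin{proof}
For $i\ge0$, put
\[
L_i=(16^i+8^i)L_0/2,\qquad t_i=32^iL_0^2/80,\qquad D_i=2\cdot8^iL_0,\qquad q_i=q(L_i,t_i).
\]
Then $L_{i+1}+2D_i=16L_i$ and $D_i^2/t_{i+1}=10\cdot2^i$. Lemma \ref{l-rec} gives
\[
q_{i+1}\le q(16L_i,16t_i)^2+2e^{-10\cdot2^i}\le256\,q_i^2+2^{-10}e^{-2^{i+1}}.
\]
By Lemma \ref{l-base} and induction, $q_i\le2^{-9}e^{-2^i}$ for all $i$.

Let $r=L/L_0$, and let $i$ be the least index with $L_i\ge3L$. Then $L_i\le48L$, so $16^i\le96r$. Take $m=\lceil2^{-i}\sqrt r\rceil$ and $T=mt_i$. We have $\sqrt r\le m2^i\le5\sqrt r$, and therefore
\[
T\le5\sqrt r\cdot96r\cdot L_0^2/80=L^2/h.
\]
Lemma \ref{l-rec} with $D=L$ now gives $q(L,T)\le q_i^m+2e^{-h}\le3e^{-h}$.
\end{proof}

\section{Merging without stability}\label{s-ent}

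From now on, $V=\Z/N\Z$ and $\epsilon\in(0,1]$, so that $\epsilon/3\le\delta\le\min\{\epsilon/2,1/3\}$. We compare the chain with an auxiliary process whose law is forced to spread out. Such a process seldom meets the perturbation, wherever it is placed. The cost of the comparison is measured by the relative entropy $H(\nu|\mu)=\sum\nu\log(\nu/\mu)$. The spreading is done by a discrete form of displacement interpolation \cite{Mc} toward the uniform measure.

\begin{lem}\label{l-spread}
Let $\ell\in\mathbb N$ and $\ell\le r\le2N/3$, and let $\nu$ be a probability measure on $V$ with $\nu\le1/r$. There is a Markov kernel $R_0$, with jumps in $\{-\ell,-\ell+2,\dots,\ell\}$, such that $\nu R_0\le1/(r+\ell/3)$. Consequently, if $S$ and $U$ are doubly stochastic and $v\in[0,1]$, the kernel $R=(1-v)S+vR_0U$ satisfies
\begin{equation}\label{spread}
\nu R\le\frac1{r+v\ell/4}.
\end{equation}
\end{lem}

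\begin{proof}
Translations and multiplication by $2$ are bijections of $V$, so it suffices to find $R_0$ with jumps in $\{0,\dots,\ell\}$. On $\mathbb R/N\Z$, consider the density $\rho(\xi)=\nu(\lfloor\xi\rfloor)$. Let $F$ be the periodic primitive of $\rho-1/N$ with minimum $0$. Then $0\le F\le1$. The map $\Psi(\xi)=\xi+\ell F(\xi)$ has slope $1-\ell/N+\ell\rho>0$, so it is a homeomorphism of the circle. The image of $\rho$ under $\Psi$ has density at most
\[
\max\frac{\rho}{1-\ell/N+\ell\rho}\le\frac1{r+\ell(1-r/N)}\le\frac1{r+\ell/3}.
\]
Let $R_0(x,\cdot)$ be the law of $\lfloor\Psi(\xi)\rfloor$ for $\xi$ uniform in $[x,x+1)$. This proves the first claim. The second follows from
\[
\frac{1-v}r+\frac v{r+\ell/3}\le\frac1r\Bigl(1-\frac{v\ell}{4r}\Bigr)\le\frac1{r+v\ell/4}.\qedhere
\]
\end{proof}

\begin{lem}\label{l-ent}
Fix an integer $1\le\ell\le2N/3$ and reals $\alpha>0$ and $\beta\ge N^{-1/2}$. Set $v(r)=\min\{1,\beta/\sqrt r\}$. Let $(G_i)_1^\infty$ be Markov kernels on $V$ with entries at most $1/\ell$. Assume that for every $i$, every $r\in[\ell,2N/3]$ and every probability measure $\nu\le1/r$, there is a Markov kernel $R$ satisfying \eqref{spread} with $v=v(r)$ and
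\begin{equation}\label{cost}
\sum_x\nu(x)H\bigl(R(x,\cdot)\,|\,G_i(x,\cdot)\bigr)\le\alpha v(r)^2.
\end{equation}
Then the sequence $(G_i)_1^\infty$ satisfies
\[
T_1(\eta)\le CN^2\exp\bigl(C\alpha\beta\sqrt N/\ell\bigr)(1+\log_+1/\eta).
\]
\end{lem}

\begin{proof}
Put $r_1=\ell$ and $r_{i+1}=r_i+\ell v(r_i)/4$, and stop at the first $n$ with $r_n>2N/3$. Each increment lies between $1/(4N)$ and $r_i/4$. Hence $n\le5N^2$ and $r_n\le N$.

Fix a starting point, and let $\mu_i$ be the law of the chain at time $i$. Put $\nu_1=\mu_1$ and $\nu_{i+1}=\nu_iR$, where $R$ is supplied by the hypothesis for $G_{i+1}$, $r_i$ and $\nu_i$. Then $\nu_i\le1/r_i$ for all $i\le n$. The chain rule for relative entropy, together with its decrease under taking marginals, gives
\[
H(\nu_{i+1}|\mu_{i+1})\le H(\nu_i|\mu_i)+\alpha v(r_i)^2.
\]
Therefore
\[
H(\nu_n|\mu_n)\le\frac{4\alpha\beta}\ell\sum_{i<n}\frac{r_{i+1}-r_i}{\sqrt{r_i}}\le\frac{12\alpha\beta\sqrt N}\ell=:A.
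\]
Since $\sum\nu_n\log_+(\mu_n/\nu_n)\le1$, Markov's inequality shows that the set $\{\mu_n<e^{-8(A+1)}\nu_n\}$ has $\nu_n$-measure at most $1/8$.

Let $\mu_n',\nu_n'$ correspond to a second starting point. Both $\nu_n$ and $\nu_n'$ are at most $3/(2N)$, so $\sum\nu_n\wedge\nu_n'\ge1/2$. Discarding the two exceptional sets, we get
\[
\sum\mu_n\wedge\mu_n'\ge\tfrac14e^{-8(A+1)}.
\]
The same argument applies to every block of $n$ consecutive kernels. Each block thus contracts total variation by the factor $1-\frac14e^{-8(A+1)}$.
\end{proof}

Let $\mathcal Q_k$ be the set of walks on the circle whose edge weights lie in $[1,1+\epsilon]$, with at most $k$ weights different from $1$. The nonzero entries of these kernels are at least $1/3$. If each $K_i$ is obtained from a member of $\mathcal Q_k$ by relabeling $V$, Lemma \ref{l-pos} shows that $K_{0,n}\ge3^{1-N}$ for all $n\ge N-1$. Hence
\begin{equation}\label{tvsup}
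T_\infty(\eta)\le N+T_1(3^{-N}\eta).
\end{equation}

\begin{pro}\label{p-up}
If each $K_i$ is obtained from a member of $\mathcal Q_k$ by relabeling $V$, then
\[
T_1(\eta)\le CN^2e^{C\epsilon\sqrt{kN}}(1+\log_+1/\eta),\qquad T_\infty(\eta)\le CN^2e^{C\epsilon\sqrt{kN}}(N+\log_+1/\eta).
\]
\end{pro}

\begin{proof}
We apply Lemma \ref{l-ent} with $G_i=K_i$, $\ell=1$ and $\beta=N^{-1/2}+\delta\sqrt{2k}$. Its hypothesis concerns one kernel at a time and is invariant under relabeling, so we may assume that $K_i\in\mathcal Q_k$. Take $R=(1-v)Q+vR_0$ in Lemma \ref{l-spread}, with $v=v(r)$. Then
\[
R(x,x\pm1)=\frac{1\pm v_x}2,\qquad K_i(x,x\pm1)=\frac{1\pm\delta_x}2,
\]
where $|v_x|\le v$, $|\delta_x|\le\delta$, and $\delta_x\ne0$ for at most $2k$ sites. Bounding relative entropy by the chi-square distance gives
\[
H\bigl(R(x,\cdot)\,|\,K_i(x,\cdot)\bigr)\le\frac{(v_x-\delta_x)^2}{1-\delta_x^2}\le\frac94(v^2+\delta_x^2).
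\]
Since $\sum_x\nu(x)\delta_x^2\le\min\{1,2k\delta^2/r\}\le v^2$, condition \eqref{cost} holds with $\alpha=5$. This proves the first bound, and \eqref{tvsup} gives the second.
\end{proof}

\section{Moving edge perturbations on the circle}\label{s-circ}

We first treat $k$ perturbed edges. Let $\mathcal T_k$ be the supremum of $T_1(1/2)$ over all sequences in $\mathcal Q_k$. Note that the constant sequence $K_i=K$ already satisfies
\begin{equation}\label{static}
T_1(1/2)\ge cN^2.
\end{equation}
Indeed, for large $N$, Kolmogorov's inequality shows that walks started near $N/4$ and $3N/4$ stay within $N/8$ of their starting points for $cN^2$ steps, each with probability at least $9/10$.

\begin{theo}\label{th-k}
For all $1\le k\le N$ and $\epsilon\in(0,1]$,
\[
cN^2\exp\bigl(e^{-C/\epsilon}\sqrt{kN}\bigr)\le\mathcal T_k\le CN^2\exp\bigl(C\epsilon\sqrt{kN}\bigr).
\]
For $k=1$, the lower bound is achieved by a sequence of rotations of $K$.
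\end{theo}

\begin{proof}
The upper bound is Proposition \ref{p-up}. For the lower bound, we build two traps, each enclosed by two walls. Set
\[
L=\Bigl\lfloor\frac{N-1}{8k}\Bigr\rfloor,\qquad W=kL,\qquad u=\frac1{72}\sqrt{2L/L_0}.
\]
Assume first that $N\ge C_1kL_0$, where the absolute constant $C_1$ is large enough to ensure $u\ge1$. Theorem \ref{th-line}, applied to $2L$, gives a schedule of duration $T$ with
\[
\PP_0(Z_T<2L)\le3e^{-12u},\qquad\lambda^2T\le u/3,\quad\text{where }\lambda=u/L.
\]

\emph{A wall on $\Z$.} A \emph{sweep} consists of running simultaneously the $k$ translates of this schedule by $0,L,\dots,(k-1)L$. By monotonicity, a sweep moves the walk from any $x\in(0,W)$ to $[x+L,\infty)$, except with probability $3e^{-12u}$. By \eqref{mgf} and the Cauchy--Schwarz inequality,
\begin{equation}\label{sweep}
\EE_xe^{-\lambda(Z_T-x)}\le e^{-u}+\sqrt3\,e^{-6u}e^{\lambda^2T/2}\le e^{-u/4}\qquad(0<x<W).
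\end{equation}
A \emph{wall} alternates sweeps with pauses of $3T$ steps. For $s<t$, consider the event that the walk, started at $W-1$ at time $s$, first leaves $(0,W)$ at time $t$ and does so at $0$. Suppose that $[s,t]$ contains $m$ complete sweeps. It then contains at most $(3m+5)T$ other steps. Using \eqref{sweep} for the complete sweeps and \eqref{mgf} for the other steps, we see that the event has probability at most
\begin{equation}\label{cross}
e^{-\lambda(W-1)}\,e^{-mu/4}\,e^{(3m+5)u/12}\le e^{-ku/2}.
\end{equation}
Here we used $L\ge12$. The probability of this event does not depend on the pushes outside $(0,W)$, so we delete them.

\emph{Four walls on the circle.} Identify $V$ with $\{0,\dots,N-1\}$. Call a step \emph{idle} if the only heavy edge is $\{N-1,0\}$. Make all even-numbered steps idle, start the chain $(X_n)$ at an even site, and put $Z_t=X_{2t}/2$. As long as $0<Z_t<4W$, a heavy edge $\{2x,2x+1\}$ at an odd-numbered step acts on $Z$ exactly as a push to the right at $x$. Likewise, $\{2x-1,2x\}$ acts as a push to the left at $x$.

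In the coordinate $Z$, place the wall on $(0,W)$ and its translate on $(2W,3W)$. Place mirror images of the wall on $(W,2W)$ and $(3W,4W)$. Let the four walls sweep in turn, and make a step idle when no push is required. Each step then has between $1$ and $k$ heavy edges.

To leave $(0,2W)$, the walk $Z$ started at $W$ must cross a wall against its direction. The same holds for the walk started at $3W$ and the interval $(2W,4W)$. Summing \eqref{cross} over the four walls and over $1\le s<t\le n$, we obtain
\[
\|K_{0,2n}(2W,\cdot)-K_{0,2n}(6W,\cdot)\|_{\mathrm{TV}}\ge1-4n^2e^{-ku/2}.
\]
Thus $T_1(1/2)\ge ce^{ku/4}\ge c\exp\bigl(c\sqrt{kN/L_0}\bigr)$.

\emph{The remaining parameters.} If $C_1L_0\le N<C_1kL_0$, replace $k$ by $\lfloor N/(C_1L_0)\rfloor$, which is at least $k/(2C_1L_0)$. If $N<C_1L_0$, then $\sqrt{kN}\le C_1L_0$. Since $L_0\le e^{C/\epsilon}$, in all cases
\[
\mathcal T_k\ge c\exp\bigl(a\sqrt{kN}\bigr),\qquad a=e^{-C/\epsilon}.
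\]
It remains to insert the factor $N^2$. We claim that $\mathcal T_k\ge cN^2\exp(a^2\sqrt{kN}/2)$. If $a^2\sqrt{kN}\le1$, this follows from \eqref{static}. Otherwise $a\sqrt{kN}\ge N^{1/4}$, so $\exp(a\sqrt{kN}/2)\ge cN^2$, and the claim follows again.
\end{proof}

For one edge, we now show that the factor $e^{-C/\epsilon}$ has the correct form. The reason is that the perturbation is hardly felt before time $e^{c/\epsilon}$.

\begin{lem}\label{l-short}
There is an absolute constant $c_0>0$ such that the following holds. If the $K_i$ are rotations of $K$, $1\le n\le N^2$ and $\epsilon\log(n+1)\le c_0$, then
\[
\max_{x,y}|K_{0,n}-Q^n|(x,y)\le\frac{C\epsilon\log(n+1)}{\sqrt n},\qquad\sum_{x,y}|K_{0,n}-Q^n|(x,y)\le C\epsilon\sqrt n.
\]
\end{lem}

\begin{proof}
Let $D_t(z,y)=|Q^t(z+1,y)-Q^t(z-1,y)|$. For $0\le t\le N^2$,
\[
Q^t(z,y)\le\frac C{\sqrt{t+1}},\qquad D_t(z,y)\le\frac C{t+1},\qquad\sum_yD_t(z,y)\le\frac C{\sqrt{t+1}}.
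\]
The first two bounds follow by Fourier inversion, since the eigenvalues of $Q$ have moduli $\cos(\pi j/N)\le e^{-\pi^2j^2/(2N^2)}$, $|j|<N/2$. The third follows from the unimodality of the binomial law. If $A_t$ is the pair of endpoints of the heavy edge of $K_{t+1}$, telescoping gives
\begin{equation}\label{duh}
|K_{0,n}-Q^n|(x,y)\le\frac\delta2\sum_{t<n}\sum_{z\in A_t}K_{0,t}(x,z)D_{n-1-t}(z,y).
\end{equation}
Let $M$ and $M'$ be the maxima, over $t\le n$ and all sites, of $\sqrt{t+1}\,K_{0,t}(x,z)$ and of $\sum_xK_{0,t}(x,z)$. We have
\[
\sum_{t<n}\frac1{\sqrt{t+1}\,(n-t)}\le\frac{C\log(n+1)}{\sqrt{n+1}}.
\]
Applying \eqref{duh} at all times up to $n$ therefore yields
\[
M\le C+CM\epsilon\log(n+1),\qquad M'\le1+CM'\epsilon\log(n+1).
\]
Hence $M,M'\le C$ if $c_0$ is small. Inserting these bounds in \eqref{duh} proves both claims.
\end{proof}

\begin{theo}\label{th-rot}
The bounds \eqref{rot} hold for all $\epsilon\in(0,1]$. Moreover, every sequence of rotations of $K$ satisfies
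\[
T_\infty(\eta)\le CN^2\exp\bigl(Ce^{-c/\epsilon}\sqrt N\bigr)(1+\log_+1/\eta).
\]
In particular, $\Trot$ is of order $N^2$ if $\epsilon\le c/\log N$, and $\Trot\ge c\exp(N^{1/4})$ if $\epsilon\ge C/\log N$.
\end{theo}

\begin{proof}
The lower bound is contained in Theorem \ref{th-k}, so it suffices to bound $T_\infty(\eta)$. Let $c_1$ be a small absolute constant.

Suppose first that $\epsilon\log N\le c_1$. We have
\[
\Bigl|Q^{N^2}(x,y)-\frac1N\Bigr|\le\frac2N\sum_{j\ge1}e^{-\pi^2j^2/2}\le\frac1{4N}.
\]
By Lemma \ref{l-short}, every product of $N^2$ consecutive kernels has entries in $[1/(2N),3/(2N)]$. It follows that $x\mapsto K_{0,mN^2}(x,z)$ is at least $1/(2N)$ and has oscillation at most $2^{1-m}/N$. Thus $T_\infty(\eta)\le CN^2(1+\log_+1/\eta)$.

Now suppose that $\epsilon\log N>c_1$, and put $\ell=\lfloor e^{c_1/(4\epsilon)}\rfloor\le N^{1/4}$. By Proposition \ref{p-up}, we may assume that $\epsilon$ is below any given absolute constant. In particular $\ell\ge3$, so that $4\ell^2<N$. Let $G$ be a product of $4\ell^2$ consecutive kernels. If $c_1$ is small enough, Lemma \ref{l-short}, the usual binomial estimates and the symmetry of $Q$ give
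\begin{equation}\label{block}
G\le\frac1\ell,\qquad G(x,x+2j)\ge\frac c\ell\quad(|j|\le\ell),\qquad\sum_{x,y}|G(x,y)-G(y,x)|\le\ell.
\end{equation}
We check the hypothesis of Lemma \ref{l-ent} for $G$ with $\beta=\sqrt\ell$, that is, with $v=\sqrt{\ell/r}$.

Let $S$ be the symmetric Markov kernel with $S(x,y)=\min\{G(x,y),G(y,x)\}$ for $x\ne y$. By \eqref{block}, $\sum_{x,y}|S-G|\le\ell$ and $S\le C\ell G$. Let $U$ be the kernel that makes a uniform jump in $\{-\ell,-\ell+2,\dots,\ell\}$. With $R_0$ as in Lemma \ref{l-spread}, the kernel $R_0U$ has entries at most $1/\ell$ and makes even jumps of size at most $2\ell$. Hence $R_0U\le CG$. Set
\[
R=(1-v)S+vR_0U,\qquad\overline R=(1-v)G+vR_0U.
\]
Then $R$ satisfies \eqref{spread}, and $R\le C\ell G$. On the support of $G$,
\[
(\sqrt R-\sqrt G)^2\le2|R-\overline R|+2(\overline R-G)^2/G\le2|S-G|+Cv^2G.
\]
Using $s\log s-s+1\le C\log(2+s)(\sqrt s-1)^2$ with $s=R/G$, we obtain
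\[
\sum_x\nu(x)H\bigl(R(x,\cdot)\,|\,G(x,\cdot)\bigr)\le C(\log\ell)\Bigl(\frac\ell r+v^2\Bigr)\le C(\log\ell)v^2.
\]
So Lemma \ref{l-ent} applies to the sequence of blocks with $\alpha=C\log\ell$. Together with \eqref{tvsup}, it gives
\[
T_\infty(\eta)\le CN^4\exp\bigl(C\ell^{-1/4}\sqrt N\bigr)(1+\log_+1/\eta).
\]
The power of $N$ is absorbed in the exponential, because $\ell^{-1/4}\sqrt N\ge N^{7/16}$. Finally, $\ell^{-1/4}\le2e^{-c_1/(16\epsilon)}$.
\end{proof}

\section{Further examples: Arbitrary permutations}\label{s-perm}

When the circle may also be relabeled at each step, the heavy edge can join distant points. No multiscale construction is needed in this case, and the threshold for $\epsilon$ drops from $1/\log N$ to $1/\sqrt N$.

\begin{theo}\label{th-perm}
The bounds \eqref{perm} hold for all $\epsilon\in(0,1]$.
\end{theo}

\begin{proof}
The upper bound is Proposition \ref{p-up} with $k=1$. For the lower bound, identify $V$ with $\{0,\dots,N-1\}$ and set
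\[
W=2\lfloor(N-1)/8\rfloor,\qquad D=2\lceil\sqrt N\rceil,\qquad\theta=\delta/16,\qquad\lambda=\theta/D,\qquad\kappa=\lambda N.
\]
Note that $\kappa$ is of order $\epsilon\sqrt N$. By \eqref{static}, we may assume that $\kappa$, and hence $N$, is large.

Let $y$ and $y+D$ be odd points that both lie in $(0,W)$ or both lie in $(2W,3W)$. The associated \emph{move} is the kernel obtained by making $\{y-1,y\}$ the heavy edge and then exchanging the labels $y$ and $y+D$. From an even site, this kernel takes a step of the walk with heavy edge $\{y-1,y\}$ and then applies the transposition of $y$ and $y+D$. In $(W,2W)$ and $(3W,4W)$, use the mirror images of these moves. Every move has the form $K^{(g)}$, and the number of moves is $M=2(W-D)\in[N/4,N/2]$.

Use independent uniformly chosen moves at the odd-numbered steps, and make the even-numbered steps idle. Start the chain $(X_n)$ at $W$ and put $Y_t=X_{2t}$. Stop when $|Y_t-W|>W-D-2$. The jumps of $Y$ have size at most $D+2$ and second moment at most $4+4(D+2)^2/M\le C$.

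Let $f(x)=\exp(\lambda(|x-W|-W/2))$. If $x$ is even and $D+2\le|x-W|\le W-D-2$, each neighbor of $x$ is relabeled in exactly two moves, once in each direction. Exactly one move makes the step from $x$ biased. Therefore
\begin{align*}
\frac{\EE_xf(Y_1)}{f(x)}&=\cosh\lambda\,\Bigl\{\cosh\lambda\,\Bigl(1+\frac{2(\cosh\theta-1)}M\Bigr)-\frac\delta{2M}\bigl(e^\lambda-e^{-\lambda-\theta}\bigr)\Bigr\}\\
&\le\cosh^2\lambda\,\Bigl(1+\frac{2\theta^2-\delta\theta/4}M\Bigr)\le\exp\Bigl(\frac{\theta^2}{D^2}-\frac{2\theta^2}M\Bigr)\le1.
\end{align*}

Define $\psi$ on $[0,\infty)$ by $\psi(0)=\psi'(0)=0$ and $\psi''=\mathbf 1_{[1,2]}$. Since $\lambda(D+2)\le1$, a jump of $f(Y)$ whose range meets $[1,2]$ has size at most $C\lambda|Y_1-Y_0|$. As $\psi'\ge0$, Taylor's formula gives, for $x$ as above,
\[
\EE_x\psi(f(Y_1))\le\psi(f(x))+C\lambda^2.
\]
This inequality also holds for $|x-W|<D+2$, since the left side is then zero. When the walk is stopped, $\psi(f(Y))\ge e^{\kappa/10}-2$. Hence the probability of stopping by time $n$ is at most $Cn\lambda^2e^{-\kappa/10}$.

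The same bound holds for the walk started at $3W$, with $3W$ as the center of its trap. Take $n=\lfloor c\lambda^{-2}e^{\kappa/10}\rfloor$ with $c$ small. For some deterministic choice of the moves, the two stopping probabilities add up to less than $1/2$. For that choice,
\[
T_1(1/2)>2n\ge cN^2\kappa^{-2}e^{\kappa/10}\ge cN^2e^{\kappa/20}.\qedhere
\]
\end{proof}

\begin{rem}
Since $T_1\le T_\infty$, all the lower bounds hold for relative-sup merging as well. For arbitrary permutations, the relative-sup upper bound in Proposition \ref{p-up} carries an extra factor $N$, which is absorbed in the exponential once $\epsilon\ge N^{-1/2}\log N$. We have not identified the best constants in the exponents of \eqref{rot} and \eqref{perm}. The lower bound in \eqref{rot} lets the heavy edge jump, and it uses parity to turn an edge into a one-sided push. It does not cover the lazy version of $K$, or an edge restricted to nearest neighbor moves.
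\end{rem}

\end{document}
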